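\documentclass[onecolumn,amssymb,amsfonts,nobibnotes,aps,prl,showpacs]{revtex4}
\usepackage{amsmath}
\usepackage{mathrsfs}

\begin{document}
\title{Critical Transport in Fluids: Exact finite-size corrections for bulk viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite-size effects in the transport coefficients of a binary fluid above its consolute point are calculated for a periodic box of side $L$, to all orders in the couplings of model H without inertia. For the bulk viscosity, the terms of order $L^{-1}$, $L^{-2}$ and $L^{-3}\ln L$ are obtained in closed form, with no adjustable parameter. The Onsager coefficient has a single correction larger than $L^{-3}$, and the shear viscosity has none. This determines the tails of the dynamic finite-size scaling functions and explains why dynamics is more sensitive to system size than statics. Back-flow accounts for the effect in the Onsager coefficient, but cancels from the bulk viscosity at leading order.
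\end{abstract}

\pacs{64.60.Ht, 64.70.Ja}
\maketitle

Transport in a fluid close to its critical point is governed by fluctuations on the scale of the correlation length $\xi\sim\epsilon^{-\nu}$, where $\epsilon$ is the reduced distance from the critical temperature $T_c$. The static properties are those of the three-dimensional Ising class, with $\nu=0.63$ and with exponents $\gamma=1.24$ and $\alpha=0.11$ for the susceptibility ($\chi$) and the specific heat. The dynamics is that of model H \cite{HH}. The mutual diffusivity ($D$) and the shear ($\eta$) and bulk ($\zeta$) viscosities of a binary mixture behave as
\begin{equation}
D\sim\xi^{-x_D},\qquad \eta\sim\xi^{x_\eta},\qquad \zeta\sim\xi^{x_\zeta},
\end{equation}
with \cite{HH,Onuki,Hao}
\begin{equation}\label{exps}
x_D=1+x_\eta,\qquad x_\zeta=z-\alpha/\nu;\qquad z=3+x_\eta,\quad x_\eta\simeq0.068 .
\end{equation}

The subject of this work is the dependence of these coefficients, and above all of $\zeta$, on the size $L$ of a periodic box. Roy and Das \cite{RD} estimated $x_\zeta$ by finite-size scaling of molecular dynamics (MD) data. They found that $\zeta$ and the Onsager coefficient $\mathscr L=\chi D$ feel the size of the box much earlier than $\chi$ does. They suggested back-flow as a possible cause and left the question open. Earlier, Das et al.\ \cite{Das} had allowed the scaling function of $\mathscr L$ to approach its limit as $(L/\xi)^{-\psi}$. They noted that no theory for $\psi$ was available, and their fit has $\psi=3$. Later simulations used data collapse or much larger systems \cite{later,RDH}, or measured the growth with $L$ at $T_c$ \cite{COSS}. Scaling functions for $D$ and $\eta$ in the unbounded fluid have been obtained from the functional renormalization group \cite{Roth}. To our knowledge, the size dependence of the critical bulk viscosity has not been calculated.

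To state the results, let a subscript $L$ mark a value in a cube of volume $V=L^3$, and let quantities without it refer to the infinite fluid in the same state. Define
\begin{equation}
a=\frac{k_BT}{6\pi\eta D},\qquad u=\frac aL,\qquad \Theta=\frac{\partial\ln\chi}{\partial\theta},
\end{equation}
where $\theta$ is a slow adiabatic volume strain. We shall show that, for $T>T_c$ and $u\to0$,
\begin{align}
\zeta-\zeta_L&=\frac38\,\eta\,\Theta^2\left[M u+M_2u^2+\frac{24\pi}{5}\,u^3\ln\frac1u+O(u^3)\right],\label{mainz}\\
\mathscr L_L/\mathscr L&=1-Mu+O(u^3),\label{mainL}\\
\eta_L/\eta&=1+O(u^3).\label{maineta}
\end{align}
Here $M=2.837297$ is Hasimoto's constant \cite{Hasimoto} and
\begin{equation}\label{M2}
M_2=\frac58M^2+\frac{15Z}{8\pi^2}=8.1722,\qquad Z=\sum_{\vec n\in\mathbb Z^3\setminus\{0\}}|\vec n|^{-4}=16.532316 .
\end{equation}
Equation (\ref{mainz}) is the main result. It contains all the terms that are fixed by thermodynamics and by the ordinary transport coefficients, since further material constants enter at order $u^3$.

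The term $Mu$ in Eq.~(\ref{mainL}) is the known hydrodynamic correction for self-diffusion \cite{YH}, which has also been found for mutual diffusion \cite{mutual}. The first term of Eq.~(\ref{mainz}) is the finite-box counterpart of the two-mode long-time tail \cite{tails}. Near $T_c$, however, the mode coupling is strong, and a one-loop calculation does not tell whether such terms are complete. We show that they are, and obtain the higher orders. The strategy is borrowed from finite-volume field theory \cite{Luscher,DS}. First, power counting reduces model H to a simpler model. This step holds to all orders of perturbation theory and rests on the usual premise of fluctuating hydrodynamics, that above $T_c$ only the conserved fields are slow. It is not a mathematical theorem about Newtonian dynamics. Second, the simpler model is solved with controlled errors. We apply the method to $\eta$ and $\mathscr L$ before turning to $\zeta$.

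We consider a symmetric mixture with order parameter $\phi$ and free energy
\begin{equation}\label{H}
\mathcal H=\int d^3x\left[\tfrac12(\nabla\phi)^2+\tfrac12(c_0+c_1\theta)\phi^2+c_2\phi^4\right]+\frac{c_3}{V}\left(\int d^3x\,\phi^2\right)^2 ,
\end{equation}
with a smooth, isotropic short-distance cutoff. Sound and heat relax much faster than $\phi$, so that pressure and temperature are spatially uniform. The last term, with $c_3>0$, describes their response to $\phi$ when the total energy and volume are fixed, as in microcanonical MD. The fluctuating pressure is $P=-V^{-1}\partial\mathcal H/\partial\theta$, which is the standard source of the critical bulk viscosity \cite{Onuki,Kawasaki}. With $\mu=\delta\mathcal H/\delta\phi$, the equations of motion are
\begin{equation}\label{eom}
\partial_t\phi+\vec v\cdot\nabla\phi=\lambda_0\nabla^2\mu+\nabla\cdot\vec\vartheta,\qquad
\left[\eta_0\nabla^2\vec v-\phi\nabla\mu+\nabla\cdot\Sigma\right]_\perp=0 .
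\end{equation}
Here $\perp$ denotes the transverse part, $\nabla\cdot\vec v=0$, $\int\vec v=\int\phi=0$, and $\vec\vartheta$ and $\Sigma$ are thermal white noises. Inertia is omitted because its dimensionless measure $\rho D/\eta$, with $\rho$ the mass density, vanishes at $T_c$ \cite{HH}.

The transport coefficients are defined by the Green-Kubo relations
\begin{equation}\label{GK}
\{\zeta_L,\ \mathscr L_L,\ \eta_L\}=\frac1{Vk_BT}\int_0^\infty dt\,\langle\mathcal O(0)\mathcal O(t)\rangle,\qquad
\mathcal O=\{V\delta P,\ J_x,\ \Pi_{xy}\}.
\end{equation}
In these, $\delta P=P-\langle P\rangle$, while $\vec J$ and $\Pi$ are the volume integrals of the concentration current and the stress, noise included. We write Eqs.~(\ref{eom}) as a functional integral with response fields $\tilde\phi$ and $\tilde v$ \cite{MSR}, and add a constant source $h\int dt\,\mathcal O$. Each integral in Eq.~(\ref{GK}) is then proportional to the $h^2$ term of the cumulant generating function per unit volume and time.

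Three symmetries restrict the calculation. (i) The local equations are invariant under $\vec x\to\vec x+\vec X(t)$, $\vec v\to\vec v+d\vec X/dt$, for any $\vec X(t)$. Thus $\vec v$ appears only through its gradients or in $\partial_t+\vec v\cdot\nabla$. (ii) Both equations are conservation laws, $\phi\nabla\mu$ being the divergence of a stress. Thus, apart from the term $\tilde\phi\,\partial_t\phi$, the response fields appear only under gradients. The sources for $\vec J$ and $\Pi$ are constant shifts of $\nabla\tilde\phi$ and $\nabla\tilde v$. (iii) The equations are invariant under rotations, reflections and $(\phi,\tilde\phi)\to-(\phi,\tilde\phi)$.

As a first step, we find where a dependence on $L$ can arise. Let $\tau\sim\xi^2/D$. The wave vector $\vec k$ and frequency $\omega$ of a line in a graph lie in one of three ranges. The boundaries between the ranges drop out of the total, and can be handled by dimensional regularization, which respects the symmetries.

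The first range is $k\gtrsim1/\xi$. The integrands are smooth in $\vec k$ there. By Poisson's formula, the sums over $\vec k$ differ from integrals by less than any power of $1/L$. This range contains all the strongly coupled critical fluctuations, and it only generates local vertices with the coefficients of the infinite fluid. In statics the propagator is analytic at small $k$ as well. This is why $\chi$, measured with fluctuating composition, converges exponentially in $L/\xi$ \cite{Luscher}.

The second range is $k\ll1/\xi$, $\omega\gtrsim1/\tau$. The propagators of $\phi$ are again smooth in $\vec k$, but those of the velocity keep the pole $1/k^2$, so that single graphs have $1/L$ terms. These are the back-flow corrections to the motion of the critical fluctuations themselves. They cancel because a uniform random sweeping deforms nothing, as in Kraichnan's argument for turbulence \cite{Kraichnan}. To see this, note that the fast part of $\vec v$ displaces the fluid by a finite amount $\vec X(\vec x,t)$, and change to coordinates that follow this volume-preserving displacement. By (i), the action, $P$ and $\Pi$ then contain $\vec X$ only through $\nabla\vec X$. The current changes in addition by $(d/dt)\int\phi\vec X$, which has no zero-frequency part. Together with (ii), this gives each end of a fast velocity line a factor of that line's own wave vector, and the pole cancels. The remaining summand is bounded, so that wave vectors of order $1/L$ contribute $O(1/V)$. This range therefore changes the vertices by $O(L^{-3})$ only.

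The last term of Eq.~(\ref{H}) has an equally small effect. It can be decoupled by a spatially uniform auxiliary field, whose propagator is proportional to $1/V$. At tree level this field renormalizes $c_0$ and the coupling to $\theta$. Every loop in which it takes part costs a factor $1/V$.

All larger corrections come from the third range, $k\sim1/L$, $\omega\sim D/L^2$, where we use the power counting of Ref.~\cite{FNS}. The Gaussian action describes linear diffusion and Stokes flow, with the true coefficients $D$, $\chi$ and $\eta$. It is scale invariant if $\nabla$ has weight 1, $\partial_t$ has weight 2, and each of $\phi,\tilde\phi,v,\tilde v$ has weight $3/2$. A vertex with $n$ fields and derivatives of total weight $m$ then contributes a factor $L^{-\kappa}$ to a graph, where
\begin{equation}\label{kappa}
\kappa=\tfrac32n+m-5 .
\end{equation}
Every vertex contains a response field, so $m\geq1$. With $m=1$ the symmetries allow only the advection vertex $\phi\,\vec v\cdot\nabla\tilde\phi$. It has $\kappa=1/2$, and its coefficient is fixed by (i). A cubic vertex with $m=2$ must contain zero or two vector fields, and is excluded by the sign symmetry in (iii). Every other vertex is either quadratic with $\kappa\geq2$, or has $\kappa\geq5/2$.

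For $\mathscr L$ and $\eta$ the source $h$ has the weight $5/2$ of $\nabla\tilde\phi$ and $\nabla\tilde v$, and the source vertices are obtained from those just listed. The generating function has weight 5. A graph of order $h^2$ therefore scales as $L^{-\sum\kappa}$, up to logarithms. For $\zeta$ the source couples to scalars that are even in $\phi$. The lowest is $\phi^2$, of weight 3, and all others have weight at least 5. We give $h$ the weight 2. Then $h\phi^2$ has $\kappa=0$, all other field-dependent source vertices (including $h^2\phi^2$) have $\kappa\geq2$, and a graph scales as $L^{-1-\sum\kappa}$.

In all three cases, a graph that contains anything other than advection and the leading sources, $h\phi v_x$ or $h\phi^2$, is of order $L^{-3}$ or smaller. Those of order exactly $L^{-3}$ have a single loop. After the frequency integration, each is the sum over $\vec k\neq0$ of a function homogeneous of degree zero, which produces no logarithm. Hence any two theories with these symmetries and the same $D$, $\chi$, $\eta$ and coefficient of $h\phi^2$ have the same size dependence, up to $O(L^{-3})$. For the shear stress there is no leading source, the lowest being $h\,\partial_x\phi\,\partial_y\phi$ and its like, with $\kappa=5/2$. This gives Eq.~(\ref{maineta}).

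We may now choose the simplest theory in this class, that with $\mathcal H=\int\phi^2/2\chi$. The force $\phi\nabla\mu$ is then a gradient, and $\phi$ is a passive scalar with a bare diffusivity $D_0$. It is advected, in the Stratonovich sense, by a Gaussian velocity with covariance $2\mathsf K_L(\vec r)\delta(t)$, where
\begin{equation}\label{K}
\mathsf K_L(\vec r)=\frac{k_BT}{\eta V}\sum_{\vec k\neq0}f(k)\,\frac{1-\hat k\hat k}{k^2}\,e^{i\vec k\cdot\vec r}.
\end{equation}
This is the model of Donev, Fai and Vanden-Eijnden \cite{DFV}, a thermal version of Kraichnan's \cite{Kraichnan}. We take $f\geq0$ smooth, of compact support and equal to 1 near $k=0$. The diffusivity of the infinite system is $D=D_0+\mathsf K_\infty(0)$, and the support of $f$ is taken small enough that $D_0>0$.

The lattice sums needed below are
\begin{equation}
G=\frac1V\sum_{\vec k\neq0}\frac{e^{i\vec k\cdot\vec r}}{k^2},\qquad
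H=\frac1V\sum_{\vec k\neq0}\frac{e^{i\vec k\cdot\vec r}}{k^4},\qquad
\mathsf O=G+\nabla\nabla H=\frac{1+\hat r\hat r}{8\pi r}+\mathsf R(\vec r),
\end{equation}
where $\mathsf O$ is the periodic Oseen tensor. They satisfy $\nabla^2G=1/V-\delta(\vec r)$ and $\nabla^2H=-G$. In the cell centered at the origin, $G-1/4\pi r$ and $\mathsf R$ are $1/L$ times smooth even functions of $\vec r/L$. For small $r$ \cite{Hasimoto},
\begin{equation}\label{small}
G=\frac1{4\pi r}+g+O(r^2),\qquad H=H(0)-\frac r{8\pi}-\frac{gr^2}6+O(r^4),\qquad g=-\frac M{4\pi L},
\end{equation}
so that $\mathsf R(0)=2g/3$. Also $H(0)=\int G^2=ZL/16\pi^4$. Since $f-1$ vanishes near $k=0$, Poisson's formula gives $\mathsf K_L-\mathsf K_\infty=(k_BT/\eta)\mathsf R$ in the cell. Here and below we drop terms that are smaller than any power of $1/L$.

The Onsager coefficient follows at once. In the total current, the term $D_0\nabla\phi$ and the It\^o correction $\mathsf K_L(0)\nabla\phi$ integrate to zero over the box, and what remains is white in time. Its strength follows from $\langle|\phi_{\vec k}|^2\rangle=k_BT\chi$ for $\vec k\neq0$, where $\phi_{\vec k}=V^{-1/2}\int\phi\,e^{-i\vec k\cdot\vec x}$. This gives
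\begin{equation}
\mathscr L_L=\chi\left[D_0+\mathsf K_L(0)\right]=\chi\left[D+\frac{2gk_BT}{3\eta}\right]=\mathscr L\,(1-Mu).
\end{equation}
The graphs with further advection vertices thus add up to zero, and Eq.~(\ref{mainL}) is established.

We now apply the method to $\zeta$. The coefficient of $\phi^2$ in the pressure is fixed by the equilibrium identity $\partial_\theta\langle|\phi_{\vec k}|^2\rangle=(V/k_BT)\langle|\phi_{\vec k}|^2\delta P\rangle$ at small $k$. We can therefore take
\begin{equation}
\delta P=\frac{k_BT\,\Theta}{2V}\sum_{\vec k\neq0}f(k)\left(\frac{|\phi_{\vec k}|^2}{k_BT\chi}-1\right).
\end{equation}
For a velocity that is white in time, the equal-time pair correlation obeys a closed equation \cite{Kraichnan,DFV}. Its deviation $C(\vec r,t)$ from equilibrium, averaged over translations, satisfies
\begin{equation}\label{A}
\partial_tC=2\nabla\cdot\mathsf A\nabla C,\qquad \mathsf A=D_0+\mathsf K_L(0)-\mathsf K_L(\vec r)\equiv D(1-\mathsf B).
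\end{equation}
By Eq.~(\ref{K}), $\mathsf A$ is bounded and $\mathsf A\geq D_0$. Averaging over the Gaussian initial state and integrating over time, we obtain
\begin{equation}\label{Psi}
\zeta_L=\frac{k_BT\,\Theta^2}4\,\Psi_L,\qquad
\Psi_L=\int d^3r\;s\,(-\nabla\cdot\mathsf A\nabla)^{-1}s,\qquad
s=\frac1V\sum_{\vec k\neq0}f(k)\,e^{i\vec k\cdot\vec r}.
\end{equation}
Only the difference $\zeta_L-\zeta$ carries over to model H. The uniform back-flow $\mathsf R(0)$ has dropped out of $\mathsf A$, in agreement with the general argument above.

The quantity $\Psi_L$ is the power dissipated in a conductor of conductivity $\mathsf A$ fed by a source $s$, so that Thomson's principle applies. For any periodic $\vec j$ with $\nabla\cdot\vec j=s$, expanding the square shows that
\begin{equation}\label{Thomson}
\int\vec j\cdot\mathsf A^{-1}\vec j-\Psi_L=\min_U\int(\mathsf A^{-1}\vec j+\nabla U)\cdot\mathsf A\,(\mathsf A^{-1}\vec j+\nabla U),
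\end{equation}
with $U$ periodic. We choose $\vec j=\nabla(\nabla^2)^{-1}s$. In infinite space $\vec j_\infty$ and $\mathsf A_\infty^{-1}\vec j_\infty$ are radial, so the right side vanishes. Both $\vec j_\infty$ and $\mathsf B_\infty$ are bounded, and beyond the cutoff length they are
\begin{equation}\label{far}
\vec j_\infty=\frac{\hat r}{4\pi r^2},\qquad \mathsf B_\infty=\frac{3a}{4r}(1+\hat r\hat r),
\end{equation}
up to rapidly decaying terms. In the cell, $\vec j$ and $\mathsf B$ differ from them by
\begin{equation}\label{diff}
\delta\vec j=-\nabla\Big(G-\frac1{4\pi r}\Big)=O\Big(\frac r{L^3}\Big),\qquad
\delta\mathsf B=6\pi a\left[\mathsf R(\vec r)-\mathsf R(0)\right]=O\Big(\frac{r^2}{L^3}\Big).
\end{equation}

To bound the right side of Eq.~(\ref{Thomson}) in the box, take
\begin{equation}
\nabla U=-\vec j/D-w(r/L)\,(\mathsf A_\infty^{-1}-1/D)\,\vec j_\infty ,
\end{equation}
where $w$ is smooth, equals 1 for $r<L/4$ and vanishes for $r\geq L/2$. The second term is radial and is confined to the cell, so both terms are gradients of periodic functions. For $r<L/4$, the residual $\mathsf A^{-1}\vec j+\nabla U$ is bounded by a constant times $|\delta\mathsf B||\vec j_\infty|+|\mathsf B||\delta\vec j|=O(L^{-3})$. For $r>L/4$ it is also $O(L^{-3})$, because there $\mathsf B$ and $\mathsf B_\infty$ are $O(L^{-1})$ and the currents are $O(L^{-2})$. Its square integrates to $O(L^{-3})$. Therefore
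\begin{equation}\label{split}
D\Psi_L=\int|\vec j|^2+\int\vec j\cdot\mathsf B\vec j+\int\vec j\cdot\mathsf B^2(1-\mathsf B)^{-1}\vec j+O(L^{-3}).
\end{equation}
We denote by $I_0$, $I_1$ and $I_2$ the differences between these three integrals and their values in infinite space. The first integral is $V^{-1}\sum_{\vec k\neq0}f^2/k^2$, so that
\begin{equation}\label{I0}
I_0=g .
\end{equation}

In $I_1$, every term of the difference inside the cell contains $\delta\vec j$ or $\delta\mathsf B$. By Eqs.~(\ref{far}) and (\ref{diff}), setting $f=1$ changes the integrand by $L^{-3}$ times an integrable function. Hence $I_1=6\pi aY+O(L^{-3})$, with
\begin{equation}\label{Y}
Y=\lim_{b\to0}\left\{\int_{r>b}\nabla G\cdot\left[\mathsf O-\tfrac23g\right]\nabla G\;d^3r-\frac1{32\pi^2b^2}\right\},
\end{equation}
the last term being the corresponding integral in infinite space. This two-loop sum can be done in closed form. Let $\mathsf S=\nabla G\nabla G-\frac12|\nabla G|^2$, for which $\nabla\cdot\mathsf S=\nabla G/V$ at $r\neq0$. Using $\nabla^2G=1/V$ and $\nabla^2H=-G$, one finds
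\begin{align}
\nabla G\cdot\mathsf O\,\nabla G&=\tfrac12G|\nabla G|^2+\mathsf S:\nabla\nabla H\nonumber\\
&=\nabla\cdot\left[\tfrac14G^2\nabla G+\mathsf S\,\nabla H-\frac{G\nabla H}V\right]-\frac{5G^2}{4V}.\label{div}
\end{align}
The flux through the faces of the cell vanishes by periodicity. On the sphere $r=b$ we use Eq.~(\ref{small}). Up to $O(b)$, the three terms in the bracket contribute, respectively,
\begin{equation}
\frac14\Big(\frac1{4\pi b}+g\Big)^2,\qquad \frac1{64\pi^2b^2}+\frac g{24\pi b},\qquad 0 .
\end{equation}
Adding these, and integrating $|\nabla G|^2$ by parts in the same way with $\int G=0$, we have
\begin{align}
\int_{r>b}\nabla G\cdot\mathsf O\,\nabla G&=\frac1{32\pi^2b^2}+\frac g{6\pi b}+\frac{g^2}4-\frac{5H(0)}{4V}+O(b),\\
\int_{r>b}|\nabla G|^2&=\frac1{4\pi b}+g+O(b).
\end{align}
The divergent terms cancel in Eq.~(\ref{Y}), as they must, and
\begin{equation}\label{I1}
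Y=-\frac5{12}g^2-\frac{5H(0)}{4V}=-\frac1{L^2}\left[\frac{5M^2}{192\pi^2}+\frac{5Z}{64\pi^4}\right].
\end{equation}

In $I_2$ the integrands decay as $r^{-6}$, and the region $r>L/4$ contributes $O(L^{-3})$. So do the core, where the cutoff acts, and all terms of second or higher order in $\delta\vec j$ and $\delta\mathsf B$, which are $O(L^{-6})$ pointwise. First-order terms with an extra factor $\mathsf B_\infty$ from $(1-\mathsf B)^{-1}$ are $O(L^{-3}r^{-4})$ and also contribute $O(L^{-3})$. Since $\mathsf B_\infty\hat r=(3a/2r)\hat r$, we are left with
\begin{equation}\label{I2a}
I_2=\int_{a<r<L/4}d^3r\left[2\Big(\frac{3a}{2r}\Big)^2\frac{\delta j_r}{4\pi r^2}+2\,\frac{3a}{2r}\,\frac{\delta B_{rr}}{(4\pi r^2)^2}\right]+O(L^{-3}).
\end{equation}
Only averages over spheres, denoted by a bar, are needed. Gauss's law gives $\overline{\delta j_r}=-r/3V$ and $\overline G=1/4\pi r+g+r^2/6V$. The tensor $\mathsf R$ is divergence-free and has trace $2(G-1/4\pi r)$. Integrating $\nabla\cdot(\mathsf R\vec r)={\rm tr}\,\mathsf R$ over a ball then gives $\overline{R_{rr}}=2g/3+r^2/15V$, that is, $\overline{\delta B_{rr}}=2\pi ar^2/5V$. Thus
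\begin{equation}\label{I2}
I_2=\Big(-\frac32+\frac3{10}\Big)\frac{a^2}V\ln\frac La+O(L^{-3})=-\frac{6a^2}{5V}\ln\frac La+O(L^{-3}).
\end{equation}
Finally, Eq.~(\ref{Psi}) and the definition of $a$ give
\begin{equation}
\zeta-\zeta_L=\tfrac38\eta\Theta^2\left[-4\pi a\,(I_0+I_1+I_2)\right].
\end{equation}
Inserting Eqs.~(\ref{I0}), (\ref{I1}) and (\ref{I2}) yields Eqs.~(\ref{mainz}) and (\ref{M2}). Neither $f$ nor $D_0$ appears in the result, as the power counting requires.

The derivation answers the question of Ref.~\cite{RD}. The leading deficit in $\mathscr L$ is indeed the back-flow $\mathsf R(0)$. The leading deficit in $\zeta$ has another origin. It is the loss of the long concentration waves that do not fit into the box, each of which would contribute in proportion to its lifetime $1/Dk^2$. Hydrodynamic interaction between such waves enters at order $u^2$. It would be wrong to put the back-flow correction of $D$ into the relaxation rates of the usual one-loop formula for $\zeta$ \cite{Kawasaki}. That produces a spurious $1/L$ term, which vertex corrections cancel.

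We now let $T\to T_c$ and assume ordinary dynamic scaling, so that the remainders depend only on $y=L/\xi$. In this limit $a=\xi/R_D$, with the universal ratio $R_D\simeq1.05$ \cite{Das}. The scaling function of the critical part of the Onsager coefficient becomes
\begin{equation}\label{W}
W(y)=1-\frac{M}{R_D\,y}+O(y^{-3})\simeq1-\frac{2.70}y .
\end{equation}
The exponent left open in Ref.~\cite{Das} is therefore $\psi=1$. At $L=10\xi$, where static corrections are of order $e^{-10}$, the deficit is $27\%$.

Equation (\ref{W}) can be compared with the published fit to MD data \cite{Das}, $10^3QW=2.7\,[1+5.8/(y+y^3/13.8^2)]^{-0.90}$, where $Q$ is the critical amplitude. At $y=7$, 10, 15 and 20 the fit equals 1.71, 2.02, 2.33 and 2.49. With the independent estimate $10^3Q=2.8$ from the same reference, Eq.~(\ref{W}) gives 1.72, 2.04, 2.30 and 2.42. Nothing has been adjusted, though the closeness is partly fortuitous, since $Q$ is known only to about $15\%$.

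For the bulk viscosity, the scaling form is
\begin{equation}\label{Wz}
\frac{\zeta_L}\zeta=1-\frac3{8R_\zeta}\left[\frac M{R_Dy}+\frac{M_2}{(R_Dy)^2}+\frac{24\pi\ln y}{5(R_Dy)^3}+O(y^{-3})\right],\qquad R_\zeta=\frac\zeta{\eta\Theta^2}.
\end{equation}
This provides a check. Finite-size scaling requires $R_\zeta$ to tend to a constant. The last term of Eq.~(\ref{H}) divides the shift of the temperature-like field under a strain by a factor that diverges like the specific heat, so that $\Theta\sim\xi^{(1-\alpha)/\nu}$. Hence $x_\zeta=x_\eta+2(1-\alpha)/\nu$. With $2-\alpha=3\nu$, this is the known relation $x_\zeta=z-\alpha/\nu$ of Eq.~(\ref{exps}).

The constant $R_\zeta$ is a property of the infinite fluid and is not determined here. For an estimate only, the one-loop formula with an Ornstein-Zernike structure factor and rates $Dk^2$ gives $\zeta\approx k_BT\Theta^2/32\pi D\xi$. The leading relative deficit is then $2M/y\simeq5.7/y$, about twice that of $\mathscr L$ and still near $20\%$ at $L=30\xi$. Along a locus of fixed $y$, as used in Ref.~\cite{RD}, the deficit is a constant factor and leaves the exponent unbiased. Amplitudes read off directly from finite boxes, however, are too small.

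Correcting a measured $\zeta_L$ with Eq.~(\ref{mainz}) does not require $R_\zeta$. The derivative $\Theta$ is static, while $\eta$ and $D$ follow from the same run through Eqs.~(\ref{maineta}) and (\ref{mainL}). One can also remove the leading term by a choice of shape, as has been done for self-diffusion \cite{shape}, since Eq.~(\ref{I0}) does not use cubic symmetry. For a box $L\times L\times\ell L$, summing first along the long axis gives $-4\pi Lg=3.900265-\pi\ell/3+O(e^{-2\pi\ell})$, the first number being the Madelung constant of the square lattice. The $1/L$ term of $\zeta$ thus vanishes at $\ell\simeq3.7245$.

Two limits of the results should be noted. They are expansions for $L\gg\xi$ and do not describe the region $L\lesssim\xi$. Also, in a molecular fluid the finite rates of momentum and heat transport add their own $1/L$ terms, such as the kinetic one in $\eta$ \cite{Kim}. These are suppressed by the ratio of $D$ to the other diffusivities, and so are corrections to scaling. For the mixture of Refs.~\cite{RD,Das}, the published amplitudes put $\rho D/\eta$ below $1\%$ already at $\epsilon=0.1$.

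In summary, the size dependence of the transport coefficients of a near-critical binary fluid has been obtained up to terms of order $(\xi/L)^3$. The bulk viscosity has three larger corrections, all given in closed form by measurable quantities. The Onsager coefficient has one and the shear viscosity has none. These power laws, in place of the exponential convergence of statics, account for the strong finite-size effects seen in critical dynamics. A test of Eq.~(\ref{mainz}) by simulation remains to be carried out.

\end{document}
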